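# Shortest Tunneling Time for Bohmian Particles and Its Universal Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Hsieh, and Hong reported that walking droplets and simulated Bohmian particles have similar tunneling times, and described both by a fitted "skipping stone" formula. Here we derive the Bohmian side of this comparison from the Schrödinger equation, with no fitted parameter. We determine (1) how the tunneling time depends on the barrier width $L$ and (2) how it is distributed. For any opaque barrier, the smallest mean time attainable by wave packets in a given energy band is $D_*+2.338\ldots\ell+o(L^{1/3})$. The quantities $D_*$ and $\ell$, of order $L$ and $L^{1/3}$, are given explicitly by the transmission amplitude outside the band. For a narrow band of width $\Delta E$ and transmission probability $T$, the leading term is $(2\hbar/\pi\Delta E)\ln(1/T)$. All packets that approach this minimum share one limiting distribution, built from the Airy function. We also obtain the distribution and the paths for long Gaussian packets. Neither distribution is the geometric one previously proposed.

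## I. Introduction

A droplet that bounces on a vibrating bath can be propelled by its own waves [1], and it sometimes crosses a submerged barrier with a probability that falls exponentially with the width [2]. Because its path is visible, the crossing has an unambiguous duration. The quantum counterpart is less clear. The phase time saturates for thick barriers, which is known as the Hartman effect [3]. Bohmian mechanics [4] does supply paths, and is therefore the natural theory to compare with droplets.

Hung, Hsieh, and Hong [5] made this comparison. They fitted droplet data and Bohmian simulations with a model in which the particle makes $n$ round trips with probability $e^{-4nKL}(1-e^{-4KL})$, where $K$ is the decay constant, and takes the time
$$\tau_n=-\gamma^{-1}\ln\left[1-(2n+1)L\gamma/v_0\right].\tag{1}$$
Here $v_0$ is the incident speed and $\gamma$ is a friction coefficient. The model is not derived from Bohm's equation of motion, and Eq. (1) is undefined once $(2n+1)L\ge v_0/\gamma$. The behavior in thick barriers was left open.

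Much is known for particular states. In a stationary state the Bohmian time grows exponentially with $L$ [6]. Leavens defined the mean transmission time of a packet [7], and the no-crossing property allows time distributions to be computed from the wavefunction alone [8,9]. Norsen treated flat packets [10]. Prompted by a waveguide experiment [11], Beck *et al.* recently obtained the paths of a narrow-band Gaussian packet under a step, where every particle is reflected [12]. Beau analyzed flow and occupation times for Gaussian packets [13].

The general bounds known to us compare tunneling with another kind of propagation. A tunneling quantile lags behind the free one [14], a positive barrier reduces the probability of arrival before any deadline [15], and Dirac particles respect the light cone [16]. None of them determines how fast a given barrier can be crossed. In this paper we solve that problem asymptotically for all packets in a band, including the second-order term and the full distribution. Complete proofs are given in the Supplemental Material (SM) below.

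## II. Theoretical models

### A. Coherent Multiple Scattering Theory

We set $\hbar=m=1$ and $k=\sqrt{2E}$. For a barrier on $[0,L]$, the scattering state $u_E(x)$ equals $k^{-1/2}(e^{ikx}+Re^{-ikx})$ for $x\le0$ and $k^{-1/2}Se^{ik(x-L)}$ for $x\ge L$. For a rectangular barrier of height $V_0$, with $K=\sqrt{2(V_0-E)}$,
$$S=\frac{4ikK\,e^{-KL}}{(k+iK)^2}\sum_{n=0}^\infty\left(\frac{k-iK}{k+iK}\,e^{-KL}\right)^{2n}.\tag{2}$$
The weights of Ref. [5] come from squaring these terms separately. We keep the coherent sum, and allow other barrier shapes. We write $T=|S|^2$ and $\theta=-\ln|S|$, with $S$ continued to $E<0$ by taking $k=i|k|$.

A packet with energies in the band $I=[E_1,E_2]$, $E_1>0$, has the form
$$\psi(x,t)=\frac1{\sqrt{2\pi}}\int_I a(E)\,u_E(x)\,e^{-iEt}\,dE,\qquad a\in L^2(I).\tag{3}$$
We normalize the transmitted spectrum $b=Sa$ by $\int|b|^2dE=1$. Probabilities are then measured in units of the total transmitted probability.

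### B. Causal-Filter Model for Tunneling Time

The following picture motivates the result; the proofs make it exact. The transmitted particles form the exponentially small front of the ensemble. They therefore enter the barrier while the incident wave is still exponentially weak.

To see how soon they can leave, split $S$ into two causal filters. The first carries the attenuation inside $I$, and cannot respond before the wave arrives. The second carries the attenuation outside $I$. It acts on the packet as a pure phase, fixed by the Kramers–Kronig relation, and delays the component of energy $E$ by
$$D(E)=\frac1\pi\int_{E'\notin I}\frac{\theta(E')}{(E'-E)^2}\,dE'.\tag{4}$$
Dispersion relations for the full amplitude are known [17], and so is the use of an auxiliary analytic factor to suppress part of a boundary [18]. Here they are combined to bound the time along Bohmian paths.

The function $D$ is strictly convex on $I$ and diverges at both ends. Let $E_*$ be its minimum point, and set
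$$D_*=D(E_*),\qquad \ell=\left[D''(E_*)/2\right]^{1/3}.\tag{5}$$
A packet concentrated at $E_*$ lasts a long time, while a short packet samples larger values of $D$. Balancing these costs turns out to be the problem of a quantum ball bouncing on a floor.

## III. Tunneling Setup

We allow any potential with $0\le V\le V_0$ that vanishes outside $[0,L]$ and is opaque near the band:
$$\theta(E)\ge c_0L\quad\text{for }E_1-\delta\le E\le E_2+\delta.\tag{6}$$
The constants $V_0$, $c_0>0$, $0<\delta<E_1$ and the band are held fixed as $L\to\infty$. The shape of the barrier may change with $L$. A rectangular barrier with $V_0>E_2$ is one example.

Let $Q(x,t)=\int_x^\infty|\psi|^2dx'$. Bohmian paths do not cross, so each is a level curve $Q(x,t)=q$, and the label $q$ is uniformly distributed [8,9,14]. The transmitted particles are those with $0<q<1$. Probabilities and averages $\langle\cdot\rangle$ refer to this ensemble.

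The tunneling time runs from first contact with the front edge to final departure from the rear edge:
$$\tau=t_{\rm out}-t_{\rm in},\qquad t_{\rm in}=\inf\{t:Q(0,t)>q\},\qquad t_{\rm out}=\sup\{t:Q(L,t)<q\}.\tag{7}$$
We also consider the total time $\tau_s\le\tau$ spent inside the barrier, whose mean is Leavens's transmission time [7]. The two agree for a particle that crosses each edge once.

## IV. Analytic Results

Let $-\zeta=-2.3381\ldots$ be the first zero of the Airy function.

**Theorem 1.** *Under the assumptions of Sec. III, $D_*$ is of order $L$ and $\ell$ is of order $L^{1/3}$. As $L\to\infty$, the infimum over all packets (3) satisfies*
$$\inf_a\,\langle\tau\rangle=D_*+\zeta\,\ell+o(L^{1/3}).\tag{8}$$
*For every sequence of packets with $\langle\tau\rangle=D_*+\zeta\ell+o(L^{1/3})$, the variable $(\tau-D_*)/\ell$ converges in distribution to the density*
$$p(\lambda)=\left[\frac{{\rm Ai}(-\lambda)}{\lambda-\zeta}\right]^2.\tag{9}$$

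For the rectangular barrier, with $K_j=K(E_j)$, the integral (4) gives (SM A)
$$D(E)=\frac L\pi\left[\frac{K_1}{E-E_1}+\frac{K_2}{E_2-E}+\frac1K\ln\frac{(K_1+K)(K-K_2)}{(K_1-K)(K+K_2)}\right]+O(1).\tag{10}$$
If the bandwidth $\Delta E=E_2-E_1$ is small, $E_*$ is close to the center. Restoring $\hbar$ and using $\ln(1/T)\simeq2KL$, we find
$$D_*\simeq\frac{2\hbar}{\pi\Delta E}\ln\frac1T,\qquad \ell\simeq\frac{2\hbar}{\Delta E}\left(\frac1\pi\ln\frac1T\right)^{1/3}.\tag{11}$$
This is a time–energy relation in which the opacity multiplies $\hbar/\Delta E$. For any band, $D_*$ exceeds the free flight time $L/\sqrt{2E_2}$ (SM A).

The density (9) does not depend on the barrier. Its zeros divide it into clusters. Since ${\rm Ai}(-\lambda)^2\simeq\sin^2(\frac23\lambda^{3/2}+\frac\pi4)/(\pi\sqrt\lambda)$ for large $\lambda$, the $n$th cluster has weight asymptotic to $2/(9\pi^2n^2)$. Clustered tunneling times can thus arise from dispersion alone, with weights that are not geometric.

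The linear growth does not depend on counting time spent outside the barrier.

**Theorem 2.** *Under the same assumptions there is an $\eta>0$ such that $\langle\tau_s\rangle\ge\eta L$ for all large $L$ and all packets (3).*

Together with Eq. (8), this shows that the smallest Leavens time is also of order $L$. No shaping of a packet in the band produces a Bohmian Hartman effect.

We now turn to ordinary Gaussian packets. Take a rectangular barrier with $V_0>E_2$, and let $a\propto e^{-\sigma^2(E-E_0)^2}$ on $I$, with $E_1<E_0<E_2$. The incident pulse has duration $\sigma$. The stationary Bohmian time [6] from $x$ to the exit, evaluated at $E_0$, is
$$\tau_0(x)=\int_x^L\frac{|u_{E_0}|^2}{T}dx'=\frac{K^2-k^2}{2kK^2}(L-x)+\frac{K^2+k^2}{4kK^3}\sinh 2K(L-x).\tag{12}$$
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\rho=\tau_0(0)/\sigma$.

**Theorem 3.** *Let $\sigma\to\infty$ with $1\le L=o(\sigma^{2/3})$. Uniformly in $t$ and $0\le x\le L$,*
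$$Q(x,t)=\Phi(t/\sigma)+[1+o(1)]\,\frac{\tau_0(x)}{\sigma}\,\phi(t/\sigma)+o(1).\tag{13}$$
*Both $\tau$ and $\tau_s$ equal $\sigma[z-z_{\rm in}+o(1)]$ in probability, where $z=\Phi^{-1}(q)$ is standard normal and $z_{\rm in}$ is the unique root of*
$$\Phi(z_{\rm in})+\rho\,\phi(z_{\rm in})=\Phi(z).\tag{14}$$

For small $\rho$, Eq. (14) gives $z-z_{\rm in}\simeq\rho$, the stationary value. For $\rho\to\infty$ it gives a normal law,
$$\tau=\sigma\left[\sqrt{2\ln\rho}+z+o(1)\right].\tag{15}$$
If also $\ln\sigma=o(L)$, the center is asymptotic to $2\sigma\sqrt{KL}$. Taking logarithms in Eq. (13) then gives the path during the crossing,
$$x(t)=L-\frac{t^2}{4K\sigma^2}+o(L).\tag{16}$$
The same parabolic motion occurs under a step [12].

In this regime the Bohmian particle slows uniformly, whereas the skipping stone slows exponentially. Its tunneling time has a continuous spread $\sigma$, whereas the weights of Ref. [5] collapse onto the single value $n=0$.

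## V. Conclusion and Discussions

We have replaced the fitted description of Bohmian tunneling times by derived laws for (a) the shortest mean time through any opaque barrier, (b) the distribution that accompanies it, and (c) the distribution and paths for long Gaussian packets. This also answers the thick-barrier question of Ref. [5] in these regimes. A Bohmian particle has no finite range like the $v_0/\gamma$ of a skipping stone.

The results are asymptotic, and they exclude packets with components above the barrier. The sharp constants are proved for $\tau$; for the minimum of $\tau_s$ we obtain only the order of growth. We have neither modeled nor measured droplets.

The results do sharpen the proposed analogy. The Bohmian time in a thick barrier is controlled by the bandwidth or duration of the guiding wave, which does not appear in Eq. (1). A quantitative correspondence must identify the droplet's counterpart of that parameter. Equations (14) and (16) would then provide direct tests.

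## Supplemental Material

Positive constants $c,C$ may change from line to line and depend only on the fixed parameters. The *signal* with *spectrum* $f$ is $(2\pi)^{-1/2}\int f(E)e^{-iEt}dE$. We write $\|\cdot\|_{<t}$ for the $L^2$ norm of a signal over times before $t$. We use three standard facts [19].

**(F1) Causality.** If $h$ is analytic in ${\rm Im}\,E>0$ and $|h|\le h_0$, multiplying a spectrum by $h$ enlarges $\|\cdot\|_{<t}$ by at most the factor $h_0$.

**(F2) Outer functions.** A zero-free analytic function $h$ in ${\rm Im}\,E>0$ is *outer* if $\ln|h|$ is the Poisson integral of its boundary values. Every boundary modulus whose logarithm is integrable against $(1+E^2)^{-1}$ defines one. Products and quotients of outer functions are outer. If $|h|=1$ on an open real set $O$, then $h=e^{i\Theta}$ is analytic near $O$, with
$$\Theta'(E)=\frac1\pi\int_{E'\notin O}\frac{\ln(1/|h(E')|)}{(E'-E)^2}\,dE'.$$

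**(F3) Hilbert's inequality.** The kernel $1/(s+s')$ has norm $\pi$ on $L^2(0,\infty)$.

### A. The scattering amplitude and the delay

Let $f$ solve $f''=(2V-k^2)f$ with $f=e^{ik(x-L)}$ for $x\ge L$. For $x\le0$ it equals $(e^{ikx}+Re^{-ikx})/S$, and the coefficients $1/S$ and $R/S$ are analytic for $k\ne0$. For ${\rm Im}\,k>0$, integration by parts gives
$$|k|^2\left(|1/S|^2-|R/S|^2\right)={\rm Im}\big[\bar k\,\overline{f(0)}f'(0)\big]={\rm Im}\,k\int_0^\infty\!\left(|f'|^2+2V|f|^2+|k|^2|f|^2\right)dx\ge|k|^2 .$$
The last step keeps only $x>L$. Hence $|S|,|R|\le1$ in the upper half of the $E$ plane. Gronwall's inequality gives
$$0\le\theta\le CL(1+|k|)+\ln(1+C/|k|).\tag{A1}$$

A nonnegative harmonic function is the Poisson integral of a measure plus a multiple of ${\rm Im}\,E$. Our $\theta$ is continuous up to the real axis away from $0$. Equation (A1) excludes both a point mass at $0$ and the linear term. Thus $S$ is outer.

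Let $d(E)$ be the distance from $E\in I$ to the nearer end. Equations (6) and (A1) imply
$$cL/d(E)\le D(E)\le CL/d(E),\qquad D''(E)\ge cL.\tag{A2}$$
Each derivative of $D$ is $O(L)$ on compact subintervals. So $E_*$ stays away from the ends, and $D_*$ and $\ell^3$ are both of order $L$.

For $E'<0$, comparison with $V=0$ gives $\theta(E')\ge L\sqrt{2|E'|}$. This part of Eq. (4) alone contributes at least $L/\sqrt{2E}$.

For the rectangular barrier, $1/S=\cosh KL+\frac i2(K/k-k/K)\sinh KL$. For real $E$ it follows that
$$-\ln2\le\theta-L\,{\rm Re}\,K\le\ln\left(1+\tfrac12|K/k-k/K|\right).$$
Replacing $\theta$ by $L\,{\rm Re}\,K$ therefore changes $D$ and its derivatives by $O(1)$ on compact subintervals. The remaining integral is
$$\frac{4L}\pi\left(\int_0^{K_2}+\int_{K_1}^\infty\right)\frac{u^2\,du}{(u^2-K^2)^2},$$
which gives Eq. (10).

### B. Entrance and exit

Let $B$ be the signal with spectrum $b$, and let $F(t)=\|B\|_{<t}^2$.

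**Lemma 1.** *For $r\ge1$, both $Q(L,t)$ and $\Pr(t_{\rm out}\le t)$ lie between $F(t-r)-Cr^{-2}$ and $F(t+r)+Cr^{-2}$.*

*Proof.* Fix a smooth function $0\le\chi\le1$, equal to $1$ on $I$ and compactly supported in $(0,\infty)$. For $x>0$, $\psi(L+x,t)$ equals the free wave
$$\int\Gamma(x,t-s)B(s)\,ds,\qquad \Gamma(x,s)=\frac1{2\pi}\int\chi\,k^{-1/2}e^{ikx-iEs}dE .$$
This free wave has norm $1$ on the whole line, and the integral operator is a contraction.

When $x$ and $s$ have opposite signs, the phase derivative $x/k-s$ has modulus at least $c(|x|+|s|)$. Three integrations by parts give $|\Gamma|\le C(|x|+|s|)^{-3}$. The blocks $\{x>0,\ s<-r\}$ and $\{x<0,\ s>r\}$ therefore have Hilbert–Schmidt norm at most $Cr^{-2}$. Splitting $B$ at $t+r$ or at $t-r$ gives
$$\sqrt{Q(L,t)}\le\sqrt{F(t+r)}+Cr^{-2},\qquad\sqrt{1-Q(L,t)}\le\sqrt{1-F(t-r)}+Cr^{-2}.$$
Squaring proves the claim for $Q$. The bounds are monotone in $t$, so they also hold for $\Pr(t_{\rm out}\le t)=\inf_{s>t}Q(L,s)$. ∎

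Define the outer function $w=k^{1/2}/(E+i)^2$, and let $n(t)=\int_0^1|\psi|^2dx$.

**Lemma 2.** *The signal $Y$ with spectrum $wa$ satisfies $\|Y\|_{<t}^2\le C\int_{-\infty}^tn(s)\,ds$.*

*Proof.* Let $\psi_1(x,\cdot)$ have spectrum $au_E(x)/(E+i)$. By (F1), $\|\psi_1(x,\cdot)\|_{<t}\le\|\psi(x,\cdot)\|_{<t}$. The Schrödinger equation gives $\psi_1''=2(V+i)\psi_1-2\psi$. Combining these with the trace inequality
$$|\psi_1(0)|^2+|\psi_1'(0)|^2\le C\int_0^1(|\psi_1|^2+|\psi_1''|^2)\,dx$$
bounds $\|\psi_1(0,\cdot)\|_{<t}^2$ and $\|\psi_1'(0,\cdot)\|_{<t}^2$ by $C\int_{-\infty}^tn$.

Since $iku_E(0)+u_E'(0)=2ik^{1/2}$, the signal $2iY$ is the sum of these two signals filtered by $ik/(E+i)$ and $1/(E+i)$. Both filters are analytic and bounded by $1$, so (F1) applies again. ∎

We now factor $S$. Let $\varepsilon$ satisfy $e^{-c_0L/4}\le\varepsilon\le1$. Let $W$ be outer, with modulus $|S/w|$ on $I$ and $\varepsilon$ elsewhere. By Eq. (6), $|W|\le\varepsilon$ for large $L$. The signal $G$ with spectrum $Wwa$ has norm $1$, and Lemma 2 and (F1) give
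$$\|G\|_{<t}^2\le C\varepsilon^2\int_{-\infty}^tn(s)\,ds.\tag{B1}$$

The spectrum of $B$ is that of $G$ multiplied by the outer function $M=S/(Ww)$. It has modulus $1$ on $I$, and
$$-\ln|M(E+iy)|=\frac y\pi\int_{E'\notin I}\frac{\theta(E')+\ln|\varepsilon w(E')|}{(E'-E)^2+y^2}\,dE'.\tag{B2}$$
Because the spectra vanish outside $I$, we may restrict $M$ to $J=[E_1-\delta/2,E_2+\delta/2]$. On $J$ we have $|M|\le1$ for large $L$.

### C. The Airy limit

Take $\varepsilon=L^{-2}$ and rescale by $E=E_*+\omega/\ell$:
$$G(t)=\ell^{-1/2}e^{-iE_*t}g(t/\ell),\qquad B(t)=M(E_*)\,\ell^{-1/2}e^{-iE_*t}\beta\big((t-D_*)/\ell\big).\tag{C1}$$
Then $\beta=\mathcal M_Lg$, where the contraction $\mathcal M_L$ multiplies the spectrum $\hat g(\omega)$ by
$$m_L(\omega)=e^{-i\omega D_*/\ell}\,M(E_*+\omega/\ell)/M(E_*),$$
restricted to the rescaled interval $J$.

Let $\mathcal A$ be the unitary multiplier $e^{i\omega^3/3}$, so that $\mathcal Ag(\lambda)=\int{\rm Ai}(s-\lambda)g(s)\,ds$. Let $P_\lambda$ denote restriction to $(-\infty,\lambda)$. On $L^2(0,\infty)$, the operator $P_\lambda\mathcal A$ is Hilbert–Schmidt.

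**Lemma 3.** *As operators on $L^2(0,\infty)$, $\|P_\lambda(\mathcal M_L-\mathcal A)\|\to0$ for each fixed $\lambda$. Moreover, $\|P_\lambda\mathcal M_L\|\le Ce^\lambda+Ce^{-cL}$ for all $\lambda\le0$.*

*Proof.* In a fixed complex disk around $E_*$, (F2) gives $M=e^{i\Theta}$ with
$$\Theta'=D_*+\ell^3(E-E_*)^2+O(L|E-E_*|^3)+O(\ln L).$$
Hence $m_L\to e^{i\omega^3/3}$ locally uniformly in complex $\omega$.

The convolution kernel of $\mathcal M_L$ is $(2\pi)^{-1}\int m_Le^{-i\omega u}d\omega$, taken over the rescaled $J$. We move the contour to the other three sides of a rectangle of height $1$ in $\omega$. This is allowed because $M$ is bounded and analytic there for each $L$.

In Eq. (B2), write the contribution of $\theta$ as $yD_y(E)$. The other term is $O(\ln L)$ for $E\in J$, and $O(y\ln L)$ on compact subintervals of the interior of $I$. On the top side, $y=1/\ell$.

*Top side, near or beyond the band edges.* If $E\in J$ lies within distance $d$ of the complement of $I$, Eq. (6) gives
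$$D_y(E)\ge\frac{c_0L}\pi\int_0^{\delta/2}\frac{du}{(u+d+y)^2}.$$
Fix $d$ so small that this exceeds $2D_*$ for large $L$. For these $E$,
$$\ln|m_L(\omega+i)|\le-D_*/\ell+C\ln L\le-c\ell^2\le-c\omega^2,$$
since $|\omega|\le C\ell$.

*Top side, remaining $E$.* Here $D_y\ge D-CLy^2$. By Eq. (A2),
$$\ln|m_L(\omega+i)|\le C-[D(E)-D_*]/\ell\le C-c\omega^2.$$

By dominated convergence, the top side contributes ${\rm Ai}(-u)+o(1)e^u$ to the kernel, uniformly in $u$. This contribution is also bounded by $Ce^u$. The kernel $e^{\lambda'-s}$ on $\lambda'<\lambda$, $s>0$ has Hilbert–Schmidt norm $e^\lambda/2$.

*Vertical sides.* At least half of the Poisson weight falls where $\theta\ge c_0L$. Therefore
$$\ln|m_L|\le-c_0L/2+C\ln L+D_*/\ell\le-cL.$$
For $\lambda'<\lambda$ and $s>0$, these sides contribute at most
$$Ce^{-cL}\int_0^1e^{v(\lambda'-s)}dv\le\frac{Ce^{-cL}e^{\max(\lambda,0)}}{(\lambda-\lambda')+s}.$$
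Applying (F3) completes both estimates. ∎

**Lemma 4.** *If $g\in L^2(0,\infty)$ has norm $1$, then $\int\lambda|\mathcal Ag|^2d\lambda\ge\zeta$. Equality holds only if $|\mathcal Ag|^2=p$.*

*Proof.* For $\mu>0$ we use the identity [20]
$$\int e^{-\mu\lambda}{\rm Ai}(s-\lambda){\rm Ai}(s'-\lambda)\,d\lambda=\frac1{\sqrt{4\pi\mu}}\exp\left[\frac{\mu^3}{12}-\frac{\mu(s+s')}2-\frac{(s-s')^2}{4\mu}\right].$$
With $g_\mu=e^{-\mu s/2}g$, it gives
$$\int e^{-\mu\lambda}|\mathcal Ag|^2d\lambda=e^{\mu^3/12}\int e^{-\mu\omega^2}|\hat g_\mu|^2d\omega.$$
Since $\lambda\ge(1-e^{-\mu\lambda})/\mu$,
$$\int\lambda|\mathcal Ag|^2d\lambda\ge\int\frac{1-e^{-\mu s}}\mu|g|^2ds+\int\frac{1-e^{-\mu\omega^2}}\mu|\hat g_\mu|^2d\omega-O(\mu^2).$$
As $\mu\to0$, Fatou's lemma yields the lower bound
$$\mathcal E(g)=\int s|g|^2ds+\int\omega^2|\hat g|^2d\omega.$$

If $\mathcal E(g)$ is finite, the extension of $g$ by zero lies in $H^1(\mathbb R)$, so $g(0)=0$. Thus $\mathcal E$ is the energy for $-\partial_s^2+s$ with a hard floor at $s=0$. Its minimum is $\zeta$, attained up to a phase only by $g_*={\rm Ai}(s-\zeta)/{\rm Ai}'(-\zeta)$.

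Integrating the derivative of the Wronskian of ${\rm Ai}(s-\lambda)$ and $g_*$ over $s>0$ gives $(\zeta-\lambda)\mathcal Ag_*(\lambda)={\rm Ai}(-\lambda)$. Hence $|\mathcal Ag_*|^2=p$. ∎

### D. Proof of Theorem 1

**Lower bound.** Consider any sequence of packets for which $(\langle\tau\rangle-D_*)/\ell$ is bounded above. Let $t_1\le\infty$ be the first time at which $Q(0,t)=1$. Before $t_1$, every particle inside the barrier has $q<1$. Therefore
$$\int_{-\infty}^{t_1}n\,dt\le\langle\tau\rangle\le CL.$$
Equation (B1) gives $\|G\|_{<t_1}^2\le CL^{-3}$. Since $\|G\|=1$, the time $t_1$ is finite, and we shift it to $0$.

All transmitted particles now have $t_{\rm in}\le0$, so $\tau\ge\tau':=\max(t_{\rm out},0)$. Set $\xi=(\tau'-D_*)/\ell$. Then $\xi\ge-CL^{2/3}$.

The part of $g$ on $s<0$ has squared norm $O(L^{-3})$. For $\lambda\le-2$, Lemma 3 and Lemma 1 with $r=\ell|\lambda|/2$ give
$$\Pr(\xi\le\lambda)\le Ce^\lambda+CL^{-3}+C(\ell\lambda)^{-2}.$$
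The negative part of $\xi$ is therefore uniformly integrable. Since $\langle\xi\rangle$ is bounded above, the distributions of $\xi$ are tight.

Pass to a subsequence along which $g$ converges weakly to some $g_\infty$, necessarily supported on $s\ge0$. Lemma 3 and the compactness of $P_\lambda\mathcal A$ imply
$$F(D_*+\ell\lambda)\to\int_{-\infty}^\lambda|\mathcal Ag_\infty|^2d\lambda'.$$
By Lemma 1 with $r=\sqrt\ell$, $\Pr(\xi\le\lambda)$ has the same limit. Tightness forces $\|g_\infty\|=\|\mathcal Ag_\infty\|=1$. Fatou's lemma and Lemma 4 now give
$$\liminf\langle\xi\rangle\ge\int\lambda|\mathcal Ag_\infty|^2d\lambda\ge\zeta.$$
The argument applies to every subsequence, which proves the lower bound in Eq. (8).

If $\langle\tau\rangle=D_*+\zeta\ell+o(\ell)$, equality holds in Lemma 4 for every subsequential limit. Thus $\xi$ converges in distribution to $p$. The nonnegative variable $(\tau-\tau')/\ell$ has vanishing mean, so Eq. (9) follows.

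**Upper bound.** Given $\eta>0$, choose a smooth, normalized $g$ with compact support in $(0,\infty)$ and $\mathcal E(g)\le\zeta+\eta$. Define
$$h(E)=\ell^{1/2}\,\Pi(E)\,\hat g\big(\ell(E-E_*)\big),\qquad \Pi(E)=\frac{(E-E_1)(E_2-E)}{(E_*-E_1)(E_2-E_*)}.$$
The signal of $h$ vanishes for $t<0$, because $\Pi$ acts as a differential operator. Let $U$ be outer, with modulus $1/|wS|$ on $I$ and $1$ elsewhere. We choose the packet $a=wUh$ on $I$.

*Entrance.* Let $Z$ be the signal with spectrum $a/w$. The signals $\psi(0,\cdot)$ and $\psi'(0,\cdot)$ are obtained from $Z$ by the filters $(1+R)/(E+i)^2$ and $ik(1-R)/(E+i)^2$. Both are analytic and bounded by $2$. Integrating the current and using (F1),
$$Q(0,t)=\int_{-\infty}^t{\rm Im}(\bar\psi\psi')(0,s)\,ds\le4\|Z\|_{<t}^2.$$

The signal of $Uh$ vanishes for $t<0$ by (F1). At negative times, $-Z$ therefore equals the signal of $Uh$ restricted to the complement of $I$. On that set $|U|=1$, and (F2) and Eq. (A1) give $|U'|\le CL/{\rm dist}(E,I)$.

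The factor $\Pi$ cancels this singularity and makes the restricted spectrum continuous. Since $\hat g$ is a Schwartz function, the $H^1$ norm of this spectrum tends to zero. Hence $\int_{-\infty}^0(1+t^2)|Z|^2dt\to0$. It follows that $Q(0,t)\le o(1)/(1+t^2)$ for $t\le0$, and so
$$\langle\max(-t_{\rm in},0)\rangle\to0.$$

*Exit.* By (F2), $b=e^{i\Theta_1}h$ on $I$, with $\Theta_1'=D+O(1/d(E))$. Rescale $B$ as in Eq. (C1). Up to a constant phase, $\hat\beta=e^{i\vartheta_L}\Pi\hat g$ on the rescaled band, where $\vartheta_L(0)=0$ and $\vartheta_L'=(\Theta_1'-D_*)/\ell$.

Locally uniformly, $\vartheta_L'\to\omega^2$ and $\Pi\to1$. On the whole band, Eq. (A2) gives $|\Pi\vartheta_L'|\le C(1+\omega^2)$, and $\Pi$ vanishes at the ends. Dominated convergence shows that $\hat\beta\to e^{i\omega^3/3}\hat g$ in $H^1(\mathbb R)$. Equivalently,
$$\int(1+\lambda^2)|\beta-\mathcal Ag|^2d\lambda\to0.$$
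In particular $\|b\|\to1$, so normalizing the packet changes none of these limits.

By Lemma 1, $(t_{\rm out}-D_*)/\ell$ converges in distribution to $|\mathcal Ag|^2$, with both tails bounded by $C/\lambda^2$. Its mean therefore converges to $\int\lambda|\mathcal Ag|^2d\lambda$. This equals $\mathcal E(g)$, because multiplication by $\lambda$ acts on spectra as $-i\partial_\omega$. Thus
$$\langle\tau\rangle\le D_*+(\zeta+\eta+o(1))\,\ell.$$
Since $\eta$ is arbitrary, Eq. (8) follows. ∎

### E. Proof of Theorem 2

Suppose $\langle\tau_s\rangle\le\eta L$ along a sequence $L\to\infty$, where the small constant $\eta$ is chosen below. Let $t=0$ be the first time at which $Q(L,t)=1/2$, and set $\Sigma=\{t<0:Q(0,t)>1\}$.

During $\Sigma$, all particles with $1/2<q<1$ are inside the barrier. So $|\Sigma|\le2\eta L$. On the rest of the negative axis, $n\le1$ and $\int n\,dt\le\eta L$.

The map $t\mapsto\psi(\cdot,t)\in L^2(0,1)$ is entire, so $\ln n$ is subharmonic in complex $t$. Equation (A1) gives $\|a\|\le e^{CL}$, and hence $\ln n\le CL+2E_2|{\rm Im}\,t|$. The Poisson inequality in each half-plane then gives, for $t<0$,
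$$\ln n(t+iy)\le2E_2|y|+CL\left[\min\left(1,\frac{2\eta L}{|y|}\right)+\frac{|y|}{|t|}\right].$$

Average this over a circle of radius $\eta^{1/2}L$ centered at any $t\le t_2:=-2\eta^{1/4}L$, using $\min(1,u)\le\sqrt u$. The result is $\ln n(t)\le C_1\eta^{1/4}L$, with $C_1$ independent of $\eta$. Consequently
$$\int_{-\infty}^{t_2}n\,dt\le3\eta L\,e^{C_1\eta^{1/4}L}.$$
With $\varepsilon=e^{-C_1\eta^{1/4}L}$, Eq. (B1) gives $\|G\|_{<t_2}\to0$.

For small $\eta$, the numerator in Eq. (B2) is at least $c_0L/2$ within distance $\delta$ of $I$. For $E\in J$ and $0<y\le1$, more distant energies contribute at least $-Cy(1+\eta^{1/4}L)$. So there is a $c_1>0$, independent of small $\eta$, such that $|M|\le e^{-c_1L}$ on the top and vertical sides of the rectangle $J\times[0,1]$.

Moving the contour to these sides bounds the kernel of $M$ restricted to $J$ by
$$Ce^{-c_1L}\left(e^t+\int_0^1e^{yt}dy\right).$$
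As in Lemma 3, the operator from input times after $t_2$ to output times before $t_2+c_1L/2$ has norm at most $Ce^{-c_1L/2}$. Thus $F(t_2+c_1L/2)\to0$.

If $2\eta^{1/4}<c_1/4$, this gives $F(c_1L/4)\to0$. Lemma 1 then forces $Q(L,0)\to0$, contradicting $Q(L,0)=1/2$. ∎

### F. Proof of Theorem 3

Inside the rectangular barrier,
$$u_E(x)=Sk^{-1/2}\left[\cosh K(L-x)-i(k/K)\sinh K(L-x)\right].$$
By Eq. (2), $e^{Kx}u_E(x)$ is analytic and bounded in a fixed complex neighborhood of $I$. It is bounded away from zero at $E_0$. Both bounds are uniform in $L\ge1$ and $0\le x\le L$. Therefore
$$\left|u_E(x)/u_{E_0}(x)-1\right|\le CL|E-E_0|\,e^{CL|E-E_0|}.\tag{S1}$$

Since $L/\sigma\to0$, taking $x=L$ shows that $b$ is asymptotically the normalized Gaussian in $L^2$, up to a constant phase. Lemma 1 with $r=\sqrt\sigma$ gives $Q(L,t)=\Phi(t/\sigma)+o(1)$ uniformly.

Let $t_c=2\sigma\sqrt{KL}$. For $|t|\le t_c$, move the contour in Eq. (3) to ${\rm Im}\,E=-t/(2\sigma^2)$. On this line the exponential factor becomes
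$$\exp\left[-\sigma^2({\rm Re}\,E-E_0)^2-t^2/(4\sigma^2)-iE_0t\right].$$
By Eq. (S1), replacing $u_E$ by $u_{E_0}$ causes a relative error $O(L/\sigma+L|t|/\sigma^2)$, which is $O(L^{3/2}/\sigma)=o(1)$. The vertical sides give a relative error $O(e^{-c\sigma^2+CL})$. Hence
$$|\psi(x,t)|^2=[1+o(1)]\,\frac{|u_{E_0}(x)|^2}{T(E_0)}\,\frac{\phi(t/\sigma)}\sigma.$$

For $|t|>t_c$, move the contour only by $t_c/(2\sigma^2)$ in the same direction. The probability inside the barrier is then at most $C\tau_0(0)e^{-2KL}/\sigma=O(1/\sigma)$. The same bound holds for $\rho\,\phi(t/\sigma)$. Integrating over $x$ proves Eq. (13).

The function $\Phi+\rho\phi$ rises from $0$ to a maximum above $1$ and then decreases to $1$. It thus crosses each level $q<1$ exactly once. For fixed $q$, the crossing is stable under the errors in Eq. (13), uniformly in $\rho$. For bounded $\rho$ this follows by compactness, and for $\rho\to\infty$ the slope at the crossing diverges.

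Every passage of particle $q$ through $x=0$ therefore occurs at $\sigma[z_{\rm in}+o(1)]$, and every passage through $x=L$ occurs at $\sigma[z+o(1)]$. This proves the statement for both $\tau$ and $\tau_s$. ∎
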